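\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\D{{\mathcal D}}
\newcommand\W{{\mathcal W}}
\newcommand\Pp{{\mathcal P}}
\newcommand\Rr{{\mathcal R}}
\newcommand\Aa{\mathbb{A}}
\newcommand\RR{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Jacobi's substitution and exceptional matrix polynomials]
{Using Jacobi's substitution to prove the orthogonality of exceptional matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bono Parisi, Dur\'an and Zurri\'an on the
orthogonality and symmetry of Darboux transformed matrix polynomials. Once the unknown
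is written as a multiple of the seed function, the theorem reduces to the product rule.
The same substitution gives the quasi-Darboux intertwining relation for an arbitrary
matrix eigenvalue, and the completeness of their first family of exceptional Hermite
matrix polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Hermite, Laguerre and Jacobi polynomials are at once orthogonal and eigenfunctions of a
second order differential operator. Both properties can be kept when the polynomials
take matrix values \cite{DuGr}, and also when finitely many degrees are left out, as
happens with exceptional polynomials \cite{GKM}. Koelink, Morey and Rom\'an \cite{KMR}
combined the two extensions by means of Darboux transformations. Bono Parisi, Dur\'an
and Zurri\'an \cite{BDZ} then introduced quasi-Darboux transformations, whose seed
function may have a matrix eigenvalue, and allowed the initial weight to be signed.

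The central result of \cite{BDZ} is its Theorem 10. One starts with polynomials $P_n$,
orthogonal with respect to a signed weight matrix $W$, which are eigenfunctions of
\begin{equation}\label{D}
D(y)=y''F_2+y'F_1+yF_0 .
\end{equation}
A seed function $P$ in the kernel of $D$ determines a factorization $D=\B\circ\A$ with
$\A(y)=y'V-yU$ and $P'V=PU$. Under a symmetry condition on $P$, the theorem says that
the polynomials $\A(P_n)$ are orthogonal with respect to $V^{-1}F_2W(V^{-1})^*$, that
they are eigenfunctions of $\A\circ\B$, that this operator is symmetric on their span,
and that $\B$ is given by a formal adjoint.

The proof in \cite{BDZ} rests on four lemmas (Lemmas 6--9 there). These compute the
coefficients of the factorization, compare it with a second factorization, and prove the
symmetry of an auxiliary operator for an auxiliary weight, which is finally conjugated.
The shortest earlier argument we know is that of \cite{KMR}, written for positive
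definite weights (Lemma 3.4, Proposition 4.4 and Theorem 5.1 of the arXiv version). It
checks the factorization through a Riccati computation, integrates by parts, and then
matches the coefficients of the resulting adjoint with those of $\B$ by a Pearson type
relation. A still earlier construction, for scalar $F_2$ and also based on a Riccati
equation, is due to Casper \cite{Ca}.

Our purpose is to show that none of these computations is needed. If $y=uP$ and
$M=PF_2WP^*$, then
\[
\A(y)=u'PV,\qquad D(y)WP^*=(u'M)' .
\]
Thus $\A$ becomes a plain derivative, and the factorization, the adjoint and the new
weight can all be read from the second formula. The proof never uses the coefficients of
$\B$ and never expands the derivative of an inverse matrix.

The substitution itself is classical. It goes back to Jacobi's treatment of the second
variation \cite{Ja}, and it is a standard tool for self-adjoint systems, where it leads
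to Picone's identity (see \cite{Re}, \cite[Chapter XI]{Ha} and \cite[Chapter 2]{Co}).
In that language, the symmetry condition on the seed plays the role of the
self-conjoinedness of a matrix solution. What we contribute is its use to prove the
results of \cite{BDZ}. The last step, from Green's formula to orthogonality and norms,
is the usual one and is taken as in \cite[Theorem 5.1]{KMR}.

Section \ref{pre} fixes the notation. Section \ref{main} proves the theorem (Theorem
\ref{th}), and then the quasi-Darboux relation for an arbitrary matrix eigenvalue. In
Section \ref{exa} we prove completeness for polynomial seeds and recover the theorem on
exceptional Hermite matrix polynomials \cite[Theorem 12]{BDZ}. No result of the papers
above is used in the proofs.

\section{Preliminaries}\label{pre}

\subsection{Weight matrices}
Let $J\subset\RR$ be an open interval, bounded or not, and let $\bar J$ be its closure
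in $\RR$. Matrices are real and of size $N\times N$, the symbol $*$ denotes the
transpose, and functions are smooth on $J$ (except for elements of an $L^2$ space).
Linear spans are taken with constant matrix coefficients on the left.

A \emph{signed weight matrix} is a function $W=W^*$ with
$\int_J|t|^k\|W(t)\|\,dt<\infty$ for all $k\ge0$. It is a \emph{weight matrix} if it is
positive definite on $J$. We put
\[
\langle y,z\rangle_W=\int_J yWz^*\,dt,\qquad\text{so that}\qquad
\langle y,z\rangle_W^*=\langle z,y\rangle_W .
\]
Let $\Rr$ be the algebra of rational matrix functions without poles in $\bar J$. It is
closed under differentiation, and each of its elements is bounded on $\bar J$ by a
polynomial. In particular, $\langle y,z\rangle_W$ converges absolutely for $y,z\in\Rr$.

\subsection{Differential operators}
Coefficients act on the right, as in \eqref{D}, so operators commute with left
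multiplication by constant matrices. We write $\partial V-U$ for the operator
$y\mapsto y'V-yU$, and identify a matrix function with right multiplication by it.

An operator $\D$ is \emph{symmetric with respect to the pair} $(\W,\Aa)$, where $\Aa$
is a space of matrix polynomials, if it sends $\Aa$ to polynomials and
$\langle\D(f),g\rangle_\W=\langle f,\D(g)\rangle_\W$ for $f,g\in\Aa$. For invertible
$W$, the \emph{formal adjoint} of $\partial-R$ is
\begin{equation}\label{adj}
(\partial-R)^\dagger(g)=-\big((gW)'+gWR^*\big)W^{-1}.
\end{equation}
We will use the first two symmetry equations of \cite{DuGr}:
\begin{equation}\label{sym}
F_2W=WF_2^*,\qquad 2(F_2W)'=F_1W+WF_1^* .
\end{equation}

Let $P$, $U$, $V$ be matrix functions such that $P$ and $V$ are invertible on $J$ and
$P'V=PU$. The first factor of the transformation is $\A=\partial V-U$. Every function
can be written as $uP$, and
\begin{equation}\label{A}
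\A(uP)=u'PV+u(P'V-PU)=u'PV .
\end{equation}
The second factor $\B=\partial B_1+B_0$ is the unique first order operator for which
$\B\circ\A-D$ has order zero. This requirement reads $VB_1=F_2$ and
$VB_0+(V'-U)B_1=F_1$, so $\B$ is the operator defined in \cite[Lemma 6]{BDZ}.

\section{Darboux and quasi-Darboux transformations by substitution}\label{main}

The only computation needed for the main theorem is the following one.

\begin{Lem}\label{jac}
Let $W=W^*$ and $D$ satisfy \eqref{sym}. Let $P$ be invertible on $J$, with $D(P)=0$ and
\begin{equation}\label{seed}
(\tfrac12F_1+P^{-1}P'F_2)W=W(\tfrac12F_1+P^{-1}P'F_2)^* .
\end{equation}
Put $M=PF_2WP^*$. Then, for every matrix function $u$,
\begin{equation}\label{key}
D(uP)WP^*=(u'M)' .
\end{equation}
\end{Lem}

\begin{proof}
Since $D(P)=0$, the product rule gives
\[
D(uP)WP^*=u''M+u'K,\qquad K=(2P'F_2+PF_1)WP^* .
\]
Multiplied by $2P$ on the left and by $P^*$ on the right, \eqref{seed} says that
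$K=K^*$. Hence, by \eqref{sym},
\[
K=\tfrac12(K+K^*)=P'F_2WP^*+P(F_2W)'P^*+PF_2W(P')^*=M' .\qedhere
\]
\end{proof}

Condition \eqref{seed}, in the form $K=K^*$, also occurs in \cite[Lemma 4.3]{KMR}.

\begin{Theo}\label{th}
Let $W$ be a signed weight matrix, invertible on $J$. Let $D$ be an operator \eqref{D}
with coefficients in $\Rr$ which satisfies \eqref{sym}, and assume that $t^kF_2W\to0$
at both ends of $J$ for every $k\ge0$. Let $P$ be a solution of $D(P)=0$, invertible on
$J$, which satisfies \eqref{seed}. Let $U,V$ be matrix polynomials with $P'V=PU$ and
$\det V\ne0$ on $\bar J$. Put
\[
\D=\A\circ\B,\qquad \W=V^{-1}F_2W(V^{-1})^* .
\]
\begin{enumerate}
\item We have $D=\B\circ\A$ and $\B=-(\partial-P^{-1}P')^\dagger\circ(V^{-1}F_2)$.
\item $\W$ is a signed weight matrix and, for all $y,z\in\Rr$,
\begin{equation}\label{green}
\langle\A(y),\A(z)\rangle_\W=-\langle D(y),z\rangle_W=-\langle y,D(z)\rangle_W .
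\end{equation}
\item Let $(P_n)$ be any family of matrix polynomials with $D(P_n)=\Gamma_nP_n$ and
$\langle P_n,P_m\rangle_W=0$ for $n\ne m$. Then the polynomials $\Pp_n=\A(P_n)$ satisfy
\[
\D(\Pp_n)=\Gamma_n\Pp_n,\qquad
\langle\Pp_n,\Pp_m\rangle_\W=-\delta_{n,m}\Gamma_n\langle P_n,P_n\rangle_W ,
\]
and $\D$ is symmetric with respect to $(\W,\Aa)$, where $\Aa$ is the span of the $\Pp_n$.
\end{enumerate}
\end{Theo}

\begin{proof}
Write $y=uP$ and $z=vP$. By \eqref{A},
\begin{equation}\label{two}
\A(y)V^{-1}F_2WP^*=u'M,\qquad \A(y)\W\A(z)^*=u'M(v')^* .
\end{equation}

(1) By \eqref{key} and \eqref{two}, the first order operator
\[
f\mapsto(fV^{-1}F_2WP^*)'(WP^*)^{-1}
\]
sends $\A(y)$ to $D(y)$ for every $y$. It is therefore $\B$, and $D=\B\circ\A$. The
formula for $\B$ follows because, for $R=P^{-1}P'$, the right-hand side of \eqref{adj}
is $-(gWP^*)'(WP^*)^{-1}$.

(2) The function $\W$ is symmetric by \eqref{sym}, and has finite moments because
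$V^{-1},F_2\in\Rr$. By \eqref{key} and \eqref{two},
\[
(u'Mv^*)'=(u'M)'v^*+u'M(v')^*=D(y)Wz^*+\A(y)\W\A(z)^* .
\]
Moreover $u'Mv^*=\A(y)V^{-1}F_2Wz^*$ tends to $0$ at both ends of $J$, since
$\A(y)V^{-1}$ and $z$ lie in $\Rr$. Integrating over $J$ gives the first equality in
\eqref{green}. The second follows by exchanging $y$ and $z$ and transposing.

(3) By (1) we have $\D\circ\A=\A\circ D$, which gives the eigenvalue equation. The
orthogonality relations are \eqref{green} for $y=P_n$ and $z=P_m$. It follows from the
eigenvalue equation that $\D(\Aa)\subset\Aa$. Finally, any two elements of $\Aa$ are of
the form $\A(y)$, $\A(z)$ with $y,z$ polynomials, and \eqref{green} gives
\[
\langle\A(D(y)),\A(z)\rangle_\W=-\langle D(y),D(z)\rangle_W
=\langle\A(y),\A(D(z))\rangle_\W .
\]
Since $\A\circ D=\D\circ\A$, this is the symmetry of $\D$.
\end{proof}

\begin{Rem}
Theorem \ref{th} contains \cite[Theorem 10]{BDZ}. In the notation used there,
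$V=(P')^{-1}PU$ and $V^{-1}=U^{-1}P^{-1}P'$, and the requirement that $V$ has no zeros
refers to $\det V$. As in that paper, orthogonality of the $\Pp_n$ means that their
products vanish for $n\neq m$; some $\Pp_n$ may be zero. We have not needed the further
assumptions made there: that $F_2$ is invertible, that $W$ and $P$ are invertible at the
ends of $J$, and that $P_n$ has degree $n$ and nonsingular leading coefficient.
\end{Rem}

Formula \eqref{A} also explains the quasi-Darboux transformation of
\cite[Lemmas 6 and 7]{BDZ}, where the seed has a matrix eigenvalue. (The existence of an
intertwining relation for such seeds goes back to \cite{EGR,GV}.) No weight is involved
here.

\begin{Lem}\label{quasi}
Let $P,V$ be invertible on $J$, with $P'V=PU$ and $D(P)=\Lambda P$ for a constant matrix
$\Lambda$. Then $D(y)=\B(\A(y))+yP^{-1}\Lambda P$, and the operator
\[
\D(f)=\A(\B(f))+f(PV)^{-1}\Lambda PV
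\]
satisfies $\D\circ\A=\A\circ D$. In particular, $D(y)=\Gamma y$ with $\Gamma$ constant
implies $\D(\A(y))=\Gamma\A(y)$.
\end{Lem}

\begin{proof}
The operator $D-\B\circ\A$ has order zero and sends $P$ to $\Lambda P$. So, for $y=uP$,
we have $D(y)=\B(\A(y))+u\Lambda P$. Now apply $\A$, and note that by \eqref{A}
\[
\A(u\Lambda P)=u'\Lambda PV=\A(y)(PV)^{-1}\Lambda PV .\qedhere
\]
\end{proof}

\section{Completeness and an example of Hermite type}\label{exa}

\subsection{Completeness for polynomial seed functions}
For a weight matrix $\W$, let $L^2(\W)$ be the Hilbert space of matrix functions with
inner product $\tr\langle f,g\rangle_\W$. As in the proof of \cite[Theorem 12]{BDZ}, we
look in $\Aa$ for all the multiples of a fixed polynomial. Formula \eqref{A} provides
them directly.

\begin{Lem}\label{dense}
In Theorem \ref{th}(3), assume that $P$ is a polynomial, that the $P_n$ span all matrix
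polynomials, that $F_2W$ is positive definite on $J$, and that
$\int_Je^{4\epsilon|t|}\|F_2W\|\,dt<\infty$ for some $\epsilon>0$. Then $\Aa$ is dense
in $L^2(\W)$.
\end{Lem}

\begin{proof}
Let $f\in L^2(\W)$ be orthogonal to $\Aa$. Since $\Aa$ is stable under left
multiplication by constant matrices, $\langle f,g\rangle_\W=0$ for all $g\in\Aa$. By
\eqref{A}, $\Aa$ contains $\A(t^{k+1}P)=(k+1)t^kPV$ for every $k\ge0$. Hence all the
moments of $h=f\W(PV)^*$ vanish. Since $PV\W(PV)^*=PF_2WP^*$, the function
$e^{\epsilon|t|}PV$ belongs to $L^2(\W)$, and the Cauchy--Schwarz inequality shows that
$e^{\epsilon|t|}h$ is integrable on $J$. The Fourier transform of $h$ (extended by zero)
is then analytic in a strip around $\RR$, and all its derivatives vanish at $0$. So
$h=0$ almost everywhere, and therefore $f=0$.
\end{proof}

\subsection{Exceptional Hermite matrix polynomials}
The following data are those of \cite[Subsection 5.1]{BDZ}. Let $J=\RR$, $a^2>2$,
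$c=a^2-2$, $\xi=1-a^2$, and
\begin{gather*}
T=\begin{pmatrix}1&at\\0&1\end{pmatrix},\qquad W=e^{-t^2}\,T\diag(\xi,1)\,T^*,\\
P_n=H_n\diag(1,\xi)+nH_{n-1}\begin{pmatrix}0&-a\\-a&a^2t\end{pmatrix},\qquad n\ge0,
\end{gather*}
where $H_n$ is the Hermite polynomial. The polynomial $P_n$ has degree $n$ and
nonsingular leading coefficient $L_n=2^n\diag(1,\xi+na^2/2)$. From
$H_{n+1}=2tH_n-2nH_{n-1}$ we get
\[
P_nT=\begin{pmatrix}H_n&aH_{n+1}/2\\-anH_{n-1}&\xi H_n\end{pmatrix},
\]
so the orthogonality relations of the Hermite polynomials give
\begin{equation}\label{norm}
\langle P_n,P_m\rangle_W=\delta_{n,m}\sqrt\pi\,2^nn!\,
\diag\big(\xi+\tfrac{n+1}2a^2,\ \xi(\xi+\tfrac n2a^2)\big).
\end{equation}
We take
\[
P=P_1=\begin{pmatrix}2t&-a\\-a&-ct\end{pmatrix},\qquad U=I,\qquad
V=(P')^{-1}P=\begin{pmatrix}t&-a/2\\a/c&t\end{pmatrix},
\]
and let $D$ be the operator with coefficients
\[
F_2=\begin{pmatrix}-2/c&a^3t/c\\0&1\end{pmatrix},\quad
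F_1=\begin{pmatrix}-2t&-2a/c\\-2a/c&4t/c\end{pmatrix},\quad
F_0=\begin{pmatrix}2&0\\0&-4/c\end{pmatrix}.
\]
The weight of \cite[Theorem 12]{BDZ} is $\W_a=\W/(4c)$, and that theorem reads as
follows.

\begin{Theo}\label{her}
For $n\ne1$, the polynomial $\Pp_n=P_n'V-P_n$ has degree $n$ and nonsingular leading
coefficient. These polynomials are complete in $L^2(\W_a)$, and
\[
\langle\Pp_n,\Pp_m\rangle_{\W_a}
=\delta_{n,m}\,\frac{n-1}{2c}\,\diag(1,-2/c)\,\langle P_n,P_n\rangle_W .
\]
\end{Theo}

\begin{proof}
We have $\det V=t^2+a^2/(2c)>0$, and $P=P'V$ is invertible on $\RR$. Multiplying out the
matrices gives $D(P)=0$ and, with
$E=\frac{a^3}{c}e^{-t^2}\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
\begin{gather*}
F_2W=e^{-t^2}\,T\diag(-2\xi/c,1)\,T^*,\qquad F_1W=(F_2W)'+E,\\
V^{-1}F_2W-(V^{-1}F_2W)^*=-E .
\end{gather*}
Thus $F_2W$ is positive definite and has Gaussian decay. Since $E^*=-E$ and
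$P^{-1}P'=V^{-1}$, both \eqref{sym} and \eqref{seed} hold, and Theorem \ref{th} applies.

The operator $D$ does not raise degrees, so \eqref{green} gives
$\langle D(P_n),P_k\rangle_W=\langle P_n,D(P_k)\rangle_W=0$ for $k<n$. As the norms
\eqref{norm} are nonsingular, $D(P_n)=\Gamma_nP_n$ for some matrix $\Gamma_n$. Comparing
the coefficients of $t^n$, we find $\Gamma_n=-2(n-1)\diag(1,-2/c)$. The orthogonality
relations now follow from Theorem \ref{th}(3). The coefficient of $t^n$ in $\Pp_n$ is
$(n-1)L_n$, and $\Pp_1=0$. Completeness follows from Lemma \ref{dense}.
\end{proof}

\end{document}
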